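\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
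\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Poincar\'e series and canonical rings]
{Non-Archimedean Poincar\'e series and the canonical ring of a compact Drinfeld quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a non-Archimedean local field, and let $\Gamma\subset\PGL_n(K)$ be discrete and cocompact, with no element of order $\operatorname{char}K$. We prove that, in every weight $w>n$, all modular forms for $\Gamma$ on Drinfeld's symmetric space $\Omega$ are linear combinations of Poincar\'e series attached to configurations of $w$ hyperplanes. For torsion-free $\Gamma$ we construct an orthonormal basis of such series and obtain a dimension formula valid in every characteristic. As an application, we prove a theorem of Noether type with bounds independent of the dimension: if $\Gamma$ is torsion-free and type-preserving and the residue field is not $\mathbb{F}_2$, then the canonical ring of $\Gamma\backslash\Omega$ is generated in degrees at most $3$, and the bicanonical map is a projectively normal embedding.
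\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and background}

Poincar\'e constructed automorphic forms for a Fuchsian group by averaging rational functions. For a cocompact group, every form of weight greater than $2$ arises in this way. The standard proof of this completeness theorem uses the Petersson inner product, which has no non-Archimedean counterpart.

Kurihara \cite{Ku94} nevertheless proved completeness, in even weights at least $4$, for torsion-free cocompact subgroups of $\PGL_2(\mathbb{Q}_p)$. His series are built from logarithmic forms attached to geodesics of the Bruhat--Tits tree. Berger-Guesneau and Papikian \cite{BGP} developed this construction over function fields and proved the corresponding theorem for unit groups of quaternion orders. Both proofs produce linearly independent series from the vertices and edges of the quotient graph, and then compare their number with the Riemann--Roch formula for a curve.

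In \cite{BGP} the authors announce the construction and convergence of analogous series for $\GL_n$, with apartments in place of geodesics. This raises the question of completeness in higher rank, where both parts of the argument meet a difficulty. First, one must know which rational functions in several variables over $\Fq$ are combinations of reductions of terms of Poincar\'e series; in one variable this is a partial fraction computation. Second, in positive characteristic Kodaira vanishing is not available, so the Riemann--Roch theorem does not give the dimension.

We prove completeness in every rank, over every non-Archimedean local field, and in every weight above the canonical one. The proof uses no cohomology. It is also compatible with products, and so it gives information on the ring of modular forms and on the projective embeddings of the quotient variety.

\subsection*{Notation}

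Let $K$ be a non-Archimedean local field with ring of integers $\cO$, uniformizer $\pi$ and residue field $\Fq$ of characteristic $p$, and let $|\pi|=q^{-1}$. Let $C$ be the completion of an algebraic closure of $K$, with valuation ring $\cO_C$ and residue field $\kappa=\overline{\Fq}$.

Fix $n\ge2$ and $V=K^n$. Let $\widetilde\Omega$ be the set of injective $K$-linear maps $z\colon V\to C$. We regard $\ell\in V$ as the linear form $\ell(z)\coloneqq z(\ell)$. \emph{Drinfeld's symmetric space} is $\Omega\coloneqq\widetilde\Omega/C^\times$, the complement of the $K$-rational hyperplanes in $\mathbb{P}^{n-1}(C)$. Let $\cA_w$ be the space of holomorphic functions on $\widetilde\Omega$ that are homogeneous of degree $-w$. Let $\cB$ be the Bruhat--Tits building of $\PGL_n(K)$.

Throughout, $\Gamma$ is a discrete cocompact subgroup of $\PGL_n(K)$. A \emph{multiplier of weight $w$} is a homomorphism $\chi$ from the preimage of $\Gamma$ in $\GL_n(K)$ to $C^\times$ such that $\chi(c)=c^w$ for scalars $c$ and $|\chi(\gamma)|=|\det\gamma|^{w/n}$. The formula
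\[
(\gamma*f)(z)\coloneqq\chi(\gamma)f(z\circ\gamma)
\]
defines an action of $\Gamma$ on $\cA_w$. Its invariants form the space $M_w(\Gamma,\chi)$ of \emph{modular forms}.

If $\Gamma$ is torsion-free, then $X_\Gamma\coloneqq\Gamma\backslash\Omega$ is a smooth projective variety of dimension $n-1$ whose canonical bundle $\omega$ is ample \cite{Mus,Ku80}, and
\[
H^0(X_\Gamma,\omega^{k})=M_{kn}(\Gamma,{\det}^k).
\]

To nonzero $\ell_1,\dots,\ell_w\in V$ we attach the \emph{Poincar\'e series}
\begin{equation}\label{eqPS}
\sum_{\gamma\in\Gamma}\frac{\chi(\gamma)}{(\gamma\ell_1)(z)\cdots(\gamma\ell_w)(z)}.
\end{equation}
It converges if every subspace $0\neq U\subsetneq V$ contains fewer than $\frac wn\dim U$ of the $\ell_i$ (Theorem \ref{thmConv}). This is Mumford's stability condition, and it forces $w>n$. For $w>n$ it holds when the $\ell_i$ are in \emph{general position}, meaning that any $n$ of them are linearly independent.

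\subsection*{Main results}

Our first result is the completeness theorem.

\begin{theorem*}[Theorem \ref{thmSpan}]
Assume that $\Gamma$ has no element of order $\operatorname{char}K$. For every $w>n$ and every multiplier $\chi$ of weight $w$, the series \eqref{eqPS} with $\ell_1,\dots,\ell_w$ in general position span $M_w(\Gamma,\chi)$.
\end{theorem*}

The hypothesis on $\Gamma$ is empty in characteristic $0$, where the theorem applies to the $p$-adically uniformized unitary Shimura varieties \cite{RZ} of the form $X_\Gamma$. In characteristic $p$ it holds for the unit group of an order in a central division algebra over a function field split at $\infty$, since such an algebra has no nonzero nilpotents. These groups uniformize modular varieties of $\mathcal{D}$-elliptic sheaves \cite{LRS}.

When $w=kn$, group the $\ell_i$ into $k$ bases. The $k$-canonical form corresponding to $(\ell_1\cdots\ell_w)^{-1}$ is then proportional to the product of the logarithmic forms of $k$ apartments with no common face at infinity. So the series announced in \cite{BGP} span all $k$-canonical forms for $k\ge2$. The case $n=2$, $w$ even, recovers the spanning theorems of \cite{Ku94,BGP} for cocompact groups.

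\begin{theorem*}[Theorem \ref{thmBasis}]
Let $\Gamma$ be torsion-free, with $v(\Gamma)$ orbits on the vertices of $\cB$, and let $w>n$. Then $M_w(\Gamma,\chi)$ has an orthonormal basis of Poincar\'e series attached to the simplices of $\Gamma\backslash\cB$, and
\[
\dim M_w(\Gamma,\chi)=\frac{v(\Gamma)}{n}\binom{w-1}{n-1}\prod_{i=1}^{n-1}(q^i-1).
\]
\end{theorem*}

In characteristic $0$ the plurigenera can also be computed from Kodaira vanishing and the proportionality theorem of \cite{Ku80}. The theorem shows that the same formula holds in characteristic $p$.

For products of modular forms we use the following condition:
\begin{equation*}
\textnormal{\textbf{(N)}}\qquad\textit{no $\gamma\neq1$ in $\Gamma$ sends a vertex of $\cB$ to itself or to a neighbor.}
\end{equation*}
It implies that $\Gamma$ is torsion-free. It holds whenever $\Gamma$ is torsion-free and \emph{type-preserving}, that is, represented by matrices with determinant in $\cO^\times$. Every torsion-free $\Gamma$ has a type-preserving subgroup of index dividing $n$.

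\begin{theorem*}[Theorem \ref{thmProduct} and Corollary \ref{corNoether}]
Assume \textnormal{\textbf{(N)}} and $q\ge3$. Then
\[
H^0(X_\Gamma,\omega^a)\otimes H^0(X_\Gamma,\omega^b)\longrightarrow H^0(X_\Gamma,\omega^{a+b})
\]
is surjective for all $a,b\ge2$. In particular, the canonical ring of $X_\Gamma$ is generated in degrees at most $3$, and $\omega^2$ defines a projectively normal embedding. For $q=2$, the ring is generated in degrees at most $4$, and $\omega^3$ defines a projectively normal embedding.
\end{theorem*}

For curves such statements are classical \cite{Mum}. In higher dimension, general theorems on adjoint bundles such as \cite{EL} give bounds that grow with the dimension. The Shimura varieties mentioned above are compact complex ball quotients. For ball quotients, very ampleness of $\omega^2$ has been studied in dimension two \cite{Ye}, and Hwang and To \cite{HT} obtain projective normality in any dimension under a hypothesis on the injectivity radius. Our bounds do not depend on the dimension, require no deep level, and hold in positive characteristic.

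We now describe the method. At each vertex of $\cB$, a modular form of norm $1$ reduces to a rational function over $\kappa$ whose pole orders satisfy the semistability inequalities. The central point is that a function satisfying these inequalities, or their strict versions, is a combination of fractions $(\ell_1\cdots\ell_w)^{-1}$ each of which satisfies them (Theorem \ref{thmLocal}). We prove this with filtrations modeled on those of Harder--Narasimhan and Jordan--H\"older. We then lift the fractions to $K$ and cancel the reduction of the modular form one simplex at a time.

\begin{remark*}
Attaching series to the cells of the quotient and studying their reductions is Kurihara's idea, which we learned from \cite{BGP}. Reductions of bounded forms were studied by Teitelbaum \cite{Te} and Grosse-Kl\"onne \cite{GK1,GK2}. The relation between stability and properness of convex functions on buildings is well known; see \cite{KLM}. The count in \S\ref{subCount} follows the recursion of \cite{HN}, and similar slope filtrations occur for shuffle algebras \cite{Ne}. For integer slopes, the semistable half of Theorem \ref{thmLocal} follows from Eur, Fink and Larson \cite[Theorem A]{EFL}. The case $w=n+1$ is closely related to the description of a dualizing sheaf by Pink and Schieder \cite{PS}. We do not treat groups with cusps.
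\end{remark*}

\section{Hyperplanes and valuation}

\subsection{Pole orders over the residue field}\label{subPole}

In this subsection, in \S\ref{secStable} and in \S\ref{subLocalProduct}, $E$ is an $\Fq$-vector space of any dimension $n\ge1$.

Let $R(E)$ be obtained from $\kappa\otimes\Sym(E)$ by inverting all nonzero $\ell\in E$, and let $R_w(E)$ be its part of degree $-w$. For a subspace $U\subseteq E$, let $-p_U$ be the valuation that assigns to a polynomial its order in the ideal generated by $U$. Thus $p_U(1/\ell)$ is $1$ if $\ell\in U$ and $0$ otherwise. For nonzero $f\in R_w(E)$ we have $p_0(f)=0$ and $p_E(f)=w$. A basis adapted to two subspaces $U$ and $E'$ shows that
\begin{equation}\label{eqRestrict}
p_U(f)=p_{U\cap E'}(f)\qquad\text{for }f\in R(E')\subseteq R(E).
\end{equation}

\begin{definition}
Let $\nu\ge1$ be rational. A function $f\in R_{\nu n}(E)$ is \emph{semistable of slope $\nu$} if $p_U(f)\le\nu\dim U$ for all $U$. It is \emph{stable} if the inequality is strict for $0\neq U\neq E$. These functions form vector spaces $H_\nu(E)\supseteq S_\nu(E)$, which we take to be zero if $\nu n\notin\mathbb{Z}$. When $\nu$ is fixed, we call $U$ \emph{tight} for a function $f$ if $p_U(f)=\nu\dim U$.
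\end{definition}

Let $\sigma$ be a flag $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_s=E$ of \emph{length} $|\sigma|=s$. Put $E_i=W_i/W_{i-1}$ and $n_i=\dim E_i$. A splitting of $\sigma$ identifies $E$ with $\bigoplus E_i$ and gives a ring homomorphism $\iota\colon\bigotimes R(E_i)\to R(E)$.

Choose a splitting and substitute $x\mapsto\epsilon_i\epsilon_{i+1}\cdots\epsilon_{s-1}x$ for $x\in E_i$. A function $f\in R(E)$ becomes a Laurent series in the $\epsilon_j$ with coefficients in $\bigotimes R(E_i)$, and its pole order in $\epsilon_j$ is $p_{W_j}(f)$. If $p_{W_j}(f)\le\nu\dim W_j$ for $0<j<s$, we define the \emph{leading term}
\[
\gr_\sigma f=\gr^\nu_\sigma f\in\textstyle\bigotimes_i R(E_i)
\]
to be the coefficient of $\prod_{0<j<s}\epsilon_j^{-\nu\dim W_j}$. It vanishes unless $W_1,\dots,W_{s-1}$ are all tight, in which case we call $\sigma$ tight. For $s=2$ it is nonzero exactly when $\sigma$ is tight.

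\begin{lemma}\label{lemGr}
The map $\gr_\sigma$ is linear and independent of the splitting, and $\gr^{\nu+\nu'}_\sigma(fg)=\gr^\nu_\sigma(f)\gr^{\nu'}_\sigma(g)$. Moreover:
\begin{enumerate}
\item[\textnormal{(i)}] If $W_{i-1}\subseteq U\subseteq W_i$, then the pole order of $\gr_\sigma f$ along $U/W_{i-1}$, in the $i$-th factor, is at most $p_U(f)-\nu\dim W_{i-1}$.
\item[\textnormal{(ii)}] If $\tau$ refines $\sigma$ and $\gr_\tau f$ is defined, then it is obtained from $\gr_\sigma f$ by taking leading terms along the flags induced on the $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=F/Q$, with $F$ a polynomial and $Q$ a product of linear forms. To form $\gr_\sigma f$ we replace each factor of $Q$ lying in $W_i\setminus W_{i-1}$ by its class in $E_i$, and we replace $F$ by one of its multihomogeneous components. By hypothesis, every other component of $F$ has at least the same degree in each $W_j$, and a larger degree in some $W_j$. A change of splitting only adds terms of this kind. All the assertions follow from this description, using for (i) and (ii) a basis adapted to the finer flag.
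\end{proof}

A \emph{simple fraction} is a function $A=c/(\ell_1\cdots\ell_w)$ with $c\in\kappa^\times$ and nonzero \emph{factors} $\ell_j\in E$. Then $p_U(A)$ is the number of factors in $U$, counted with multiplicity.

Let $A_i$ be a simple fraction on $E_i$ for $1\le i\le s$. A \emph{lift} of $A_1\otimes\dots\otimes A_s$ is a simple fraction $A$ on $E$ obtained by lifting each factor of each $A_i$ to $W_i$ and multiplying. The lifted factors of $A_i$ form the \emph{$i$-th block} of $A$. If $U_i$ denotes the image of $U\cap W_i$ in $E_i$, then
\begin{equation}\label{eqLift}
p_U(A)\le\sum_i p_{U_i}(A_i),\qquad\dim U=\sum_i\dim U_i.
\end{equation}
If $\sigma$ is tight for a simple fraction $A$, then $\gr_\sigma A$ is a tensor product of simple fractions, and $A$ is a lift of it.

We say that block $i\ge2$ is \emph{split} if its span meets $W_{i-1}$ inside $W_{i-2}$. A lift is \emph{uniserial} if no block is split. Let $Z_i$ be the space of $\Fq$-linear relations among the factors of $A_i$. Evaluating a relation on the lifted factors defines
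\[
\xi_i\in\Hom(Z_i,E_{i-1}),
\]
and block $i$ is split if and only if $\xi_i=0$.

\begin{lemma}\label{lemBlocks}
Let $A_1,\dots,A_s$ be stable simple fractions of slope $\mu>1$, and let $A$ be a lift.
\begin{enumerate}
\item[\textnormal{(i)}] $A$ is semistable. Its tight subspaces are the spans of those sets $I$ of blocks whose span has dimension $\sum_{i\in I}n_i$. Such a span contains no other factor of $A$.
\item[\textnormal{(ii)}] If a tight subspace contains block $i$ but not block $i-1$, then block $i$ is split. In particular, the only tight subspaces of a uniserial lift are the $W_j$.
\item[\textnormal{(iii)}] The factors of $A_i$ still span $E_i$ after any one of them is removed. Hence a split block $i$ becomes nonsplit if an element of $W_{i-1}\setminus W_{i-2}$ is added to one of its factors.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqLift} we have $p_U(A)\le\mu\dim U$. Equality holds if and only if each $U_i$ is $0$ or $E_i$, and $U$ contains block $i$ whenever $U_i=E_i$. This gives (i). In (ii) we have $U_{i-1}=0$, that is, $U\cap W_{i-1}\subseteq W_{i-2}$. For (iii), a hyperplane of $E_i$ contains at most $\mu(n_i-1)<\mu n_i-1$ factors. So every factor occurs in a relation, and the stated modification changes $\xi_i$.
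\end{proof}

By (i), tight flags for $A$ have length at most $s$, and those of length $s$ correspond to certain orderings of the blocks. By (iii), uniserial lifts exist.

\subsection{Norms on the Bruhat--Tits building}\label{subNorms}

We return to $V=K^n$, fix $w>n$, and put $\mu=w/n$. The vertices of $\cB$ are the homothety classes $[L]$ of lattices in $V$. A simplex $\sigma$ containing $[L]$ is a chain
\[
L=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_s=\pi^{-1}L.
\]
It has $s$ vertices, and we identify it with the flag $W_j=\pi L_j/\pi L$ of length $s$ in $E=L/\pi L$. We can choose $\cO$-submodules $N_i\subset V$, for $i\in\mathbb{Z}$, such that
\begin{equation}\label{eqN}
N_{i+s}=\pi^{-1}N_i,\qquad L_j=N_{j+1}\oplus\dots\oplus N_{j+s}.
\end{equation}
Then $E_i=N_i/\pi N_i$ for $1\le i\le s$.

Fix a lattice $L$. For $m\ge0$, let $\Omega_m\subset\Omega$ be defined by $|\ell(z)|\ge q^{-m}|\ell'(z)|$ for all $\ell,\ell'\in L\setminus\pi L$. These sets form an admissible affinoid covering of $\Omega$ \cite[\S1]{SS}. Each is a rational domain defined by finitely many of the inequalities. Hence, on each $\Omega_m$, every $f\in\cA_w$ is a uniform limit of \emph{rational} elements $F/Q$ of $\cA_w$, where $F\in C\otimes\Sym(V)$ and $Q$ is a product of elements of $V$.

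Let $|f|_L$ be the supremum of $|f(z)|$ over those $z$ with $|\ell(z)|=1$ for all $\ell\in L\setminus\pi L$. On rational functions this is the multiplicative Gauss norm attached to any basis of $L$. Let $\ind(L)\in\mathbb{Z}$ be the valuation of the determinant of a basis of $L$, and fix $\varpi\in C$ with $\varpi^n=\pi$. The quantity
\[
\|f\|_L\coloneqq|\varpi^{-w\ind(L)}f|_L=q^{\mu\ind(L)}|f|_L
\]
depends only on the vertex $[L]$, and $\|\gamma*f\|_{\gamma L}=\|f\|_L$. Put $\|f\|\coloneqq\sup_L\|f\|_L$.

If $\|f\|_L\le1$, approximation by rational functions shows that $\varpi^{-w\ind(L)}f$ has a reduction
\[
f_L\in R_w(L/\pi L).
\]
It is nonzero if and only if $\|f\|_L=1$, and $(fg)_L=f_Lg_L$.

\begin{proposition}\label{propSupport}
Let $f\in\cA_w$ satisfy $\|f\|\le1$. Then $f_L\in H_\mu(L/\pi L)$ for every $L$. For a simplex $\sigma$, the condition $\gr_\sigma f_L\neq0$ does not depend on the vertex $[L]$ of $\sigma$.
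\end{proposition}

\begin{proof}
Fix $\sigma$ and choose the $N_i$ as in \eqref{eqN}. We only use the bound on $f$ at the vertices of $\sigma$, so we may assume that $f=F/Q$ is rational.

Say that $\ell\in V$ has \emph{level} $i$ if some $K^\times$-multiple of it lies in $\pi L_i\setminus\pi L_{i-1}$. Then $|\ell|_{L_j}/|\ell|_L$ is $q^{-1}$ for $i\le j\le s$, and is $1$ for $0\le j<i$. Decompose $F$ into multihomogeneous components for $V=\bigoplus_{i=1}^sKN_i$. This gives $f=\sum_af_a$, where $a_i$ is the number of factors of $Q$ of level $i$ minus the degree of the numerator of $f_a$ in $KN_i$. The norms $|\cdot|_{L_j}$ are Gauss norms for rescalings of a single basis. Hence
\begin{equation}\label{eqSimplex}
\|f\|_{L_j}=\max_a\|f_a\|_{L_j},\qquad
\|f_a\|_{L_j}=\|f_a\|_L\cdot q^{\sum_{i\le j}(a_i-\mu n_i)}.
\end{equation}
If $\|f_a\|_L=1$, it follows that
\[
p_{W_j}\big((f_a)_L\big)=a_1+\dots+a_j\le\mu\dim W_j.
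\]
Every subspace of $L/\pi L$ occurs in some $\sigma$, so $f_L$ is semistable.

Furthermore, $\gr_\sigma f_L\neq0$ if and only if $\|f_a\|_L=1$ for $a=(\mu n_1,\dots,\mu n_s)$. Passing to another vertex of $\sigma$ only permutes the indices cyclically, so it gives the same function $f_a$. By \eqref{eqSimplex}, this function has the same norm at all vertices of $\sigma$.
\end{proof}

\begin{definition}
For $\|f\|\le1$, the \emph{support} of $f$ is the set of simplices $\sigma$ with $\gr_\sigma f_L\neq0$.
\end{definition}

If $\sigma$ is in the support of $f$, then $\|f\|_L=1$ at every vertex $[L]$ of $\sigma$. The support of $\gamma*f$ is the translate by $\gamma$ of the support of $f$.

\section{Poincar\'e series}

For $g\in\cA_w$, set
\[
P_g\coloneqq\sum_{\gamma\in\Gamma}\gamma*g.
\]
We say that $P_g$ \emph{converges} if it converges uniformly on every $\Omega_m$. In that case $P_g\in M_w(\Gamma,\chi)$. A \emph{simple fraction over $K$} is a function $A=c/(\ell_1\cdots\ell_w)$ with $c\in C^\times$ and nonzero $\ell_j\in V$. Then $P_A$ is $c$ times the series \eqref{eqPS}.

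\subsection{Convergence}

The series considered in the announcement of \cite{BGP} correspond to the case $n\mid w$ of the next theorem.

\begin{theorem}\label{thmConv}
Let $A$ be a simple fraction over $K$. Suppose that every subspace $0\neq U\subsetneq V$ contains fewer than $\mu\dim U$ factors of $A$. Then $P_A$ converges.
\end{theorem}

We first compare the norms of an arbitrary simple fraction at two vertices $[L]$ and $[L']$. Scale the factors so that $\ell_j\in L\setminus\pi L$. After scaling $L'$, there is a basis $x_1,\dots,x_n$ of $L$ with
\[
L'=\textstyle\bigoplus_i\cO\pi^{-b_i}x_i,\qquad\min_i b_i=0.
\]
The integer $b=\max_i b_i$ is the distance from $[L]$ to $[L']$. Let $U_r\subseteq L/\pi L$ be spanned by the $x_i$ with $b_i\ge r$. It is the image of $L\cap\pi^rL'$, and it is nonzero and proper for $1\le r\le b$. Let $m_r$ be the number of factors lying in $\pi^rL'$. Then $m_r=0$ for $r>b$, and the definition of the norms gives
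\begin{equation}\label{eqCompare}
\log_q\|A\|_{L'}-\log_q\|A\|_L=\sum_{r=1}^{b}\big(m_r-\mu\dim U_r\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmConv}]
Fix $L$. Choose $e\ge0$ such that
\[
\pi^e\Big(L\cap\sum_{j\in J}K\ell_j\Big)\subseteq\sum_{j\in J}\cO\ell_j\qquad\text{for all }J\subseteq\{1,\dots,w\}.
\]
Let $V_r$ be the $K$-span of the factors lying in $\pi^rL'$. Then $L\cap V_{r+e}\subseteq\pi^rL'$, so $\dim V_{r+e}\le\dim U_r$. For $1\le r\le b$, the hypothesis gives $m_{r+e}<\mu\dim U_r$, and the difference is at least $1/n$. The right side of \eqref{eqCompare} is therefore at most $ew-b/n$.

As $\Gamma$ acts properly on $\cB$, the norms $\|\gamma*A\|_L=\|A\|_{\gamma^{-1}L}$ tend to $0$. Represent the points of $\Omega_m$ by $z$ with $\max_{\ell\in L}|\ell(z)|=1$. Every simple fraction $A'$ then satisfies $|A'(z)|\le q^{mw}|A'|_L$. So the terms of $P_A$ tend to $0$ uniformly on $\Omega_m$.
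\end{proof}

\subsection{Fractions concentrated on a simplex}

We say that $g\in\cA_w$ is \emph{concentrated on} a simplex $\sigma$ if $P_g$ converges, $\|g\|\le1$, and $\|g\|_{L'}<1$ for every vertex $[L']$ outside $\sigma$. The support of $g$ then consists of faces of $\sigma$.

\begin{proposition}\label{propLift}
Let $\sigma$ be a simplex with vertex $[L]$, and let $A_i\in S_\mu(E_i)$ be simple fractions for $1\le i\le s$. There is a simple fraction $A$ over $K$, with factors in general position, which is concentrated on $\sigma$ and for which $A_L$ is a uniserial lift of $A_1\otimes\dots\otimes A_s$.
\end{proposition}

\begin{proof}
Lift the factors of $A_i$ to $N_i$. For each $1\le i\le s$, add an element of $N_{i-1}\setminus\pi N_{i-1}$ to one of these lifts; here $N_0=\pi N_s$. Then modify all the factors by elements of $\pi^2L$ so that they are in general position. This is possible because $\pi^2L$ is Zariski dense in $V$.

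With a suitable constant, we obtain a simple fraction $A$ such that $\|A\|_L=1$ and $A_L$ is a lift of $A_1\otimes\dots\otimes A_s$. The series $P_A$ converges by Theorem \ref{thmConv}.

By \eqref{eqSimplex}, $\|A\|_{L_j}=1$ for all $j$. By \eqref{eqN}, the reduction $A_{L_j}$ is, up to a constant, a lift of the $A_i$ taken in the cyclic order starting at $j+1$. It is uniserial by Lemma \ref{lemBlocks}(iii). Hence, at every vertex of $\sigma$, the nonzero proper tight subspaces of the reduction correspond exactly to the other vertices of $\sigma$.

Let $[L']$ be a vertex outside $\sigma$. Rename the vertices of $\sigma$ so that $[L]$ is one of those nearest to $[L']$. In \eqref{eqCompare} we have
\[
m_r\le p_{U_r}(A_L)\le\mu\dim U_r,
\]
so $\|A\|_{L'}\le1$. If equality held, $U_b$ would be tight. Then $L+\sum_{b_i=b}\cO\pi^{-1}x_i$ would define a vertex of $\sigma$ at distance $b-1$ from $[L']$, contrary to the choice of $L$.
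\end{proof}

\section{Stable functions over the residue field}\label{secStable}

We use the notation of \S\ref{subPole}. The main result of this section is the following.

\subsection{Statement, and two filtrations}

\begin{theorem}\label{thmLocal}
For every $\mu>1$, each of the spaces $H_\mu(E)$ and $S_\mu(E)$ is spanned by the simple fractions it contains.
\end{theorem}

We begin with a larger space that is visibly spanned by simple fractions, and descend from it to $S_\mu(E)$ in small steps. The proof of the theorem is in \S\ref{subSpanning}. Put
\[
G_w(E)\coloneqq\{f\in R_w(E):p_U(f)<w\text{ for all }U\neq E\}.
\]
A simple fraction with $w$ factors lies in $G_w(E)$ if and only if its factors span $E$. The next lemma is a form of a standard result on arrangements; compare \cite{BV}.

\begin{lemma}\label{lemG}
Let $x_1,\dots,x_n$ be a basis of $E$. The fractions
\[
\prod_{i=1}^n(x_i+u_i)^{-b_i},\qquad u_i\in\langle x_1,\dots,x_{i-1}\rangle,\quad b_i\ge1,\quad\sum b_i=w,
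\]
form a basis of $G_w(E)$. In particular $\dim G_w(E)=q^{\binom n2}\binom{w-1}{n-1}$ for $w\ge1$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $W=\langle x_1,\dots,x_{n-1}\rangle$. Nonzero elements of $W$ are units in $R(W)$, so each $f\in R_w(E)$ has a unique expansion
\[
f=\sum_{a\ge0}c_ax_n^a+\sum_{u\in W}\sum_{b\ge1}\frac{c_{u,b}}{(x_n+u)^b},\qquad c_a,c_{u,b}\in R(W).
\]
Suppose that $f\in G_w(E)$. The nonzero terms have pole orders $w+a$ and $w-b$ along $W$, so every $c_a$ is zero.

Let $U\subsetneq W$ and $U'=U+\langle x_n+u\rangle$. Expand functions as Laurent series in $x_n+u$ over $R(W)$. No term of the expansion has a larger pole order along $U'$ than the function itself. Indeed, this is clear for polynomials and for each $1/\ell$, and it passes to products. Hence
\[
p_U(c_{u,b})+b\le p_{U'}(f)<w.
\]
Thus $c_{u,b}\in G_{w-b}(W)$, and the induction hypothesis applies.
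\end{proof}

Let $G_w^{\le\nu}(E)$ and $G_w^{<\nu}(E)$ be the subspaces of $G_w(E)$ defined by $p_U\le\nu\dim U$ and by $p_U<\nu\dim U$, respectively, for all $U\neq0$. We now define two kinds of \emph{steps}. Each consists of a pair of spaces $\cF\supseteq\cF'$, a slope, a set of flags $\sigma$, and linear maps $\theta_\sigma\colon T_\sigma\to R_w(E)$.

\smallskip
\noindent\emph{Steps of the first kind.} Let $\nu>1$ and $w<\nu n$. For $0\le j<n$, let $\cF_j$ consist of the $f\in G_w^{\le\nu}(E)$ with no tight subspace of dimension greater than $j$. These spaces decrease from $\cF_{n-1}=G_w^{\le\nu}(E)$ to $\cF_0=G_w^{<\nu}(E)$. The step $\cF_j\supseteq\cF_{j-1}$ has slope $\nu$, and its flags are $0\subsetneq W_1\subsetneq E$ with $\dim W_1=j$. For each flag we choose a splitting and put
\[
T_\sigma=H_\nu(E_1)\otimes G^{<\nu}_{w-\nu j}(E_2),\qquad\theta_\sigma=\iota.
\]
Here $T_\sigma=0$ if $\nu j\notin\mathbb{Z}$.

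\smallskip
\noindent\emph{Steps of the second kind.} Let $\mu=w/n>1$. For $1\le s\le n$, let $\cF^s$ consist of the $f\in H_\mu(E)$ with $\gr_\tau f=0$ whenever $|\tau|>s$. These spaces decrease from $\cF^n=H_\mu(E)$ to $\cF^1=S_\mu(E)$. The step $\cF^s\supseteq\cF^{s-1}$ has slope $\mu$, and its flags are all the flags of length $s$. For each flag we choose a splitting and nonzero vectors $y_i\in E_i$, and put
\[
T_\sigma=S_\sigma\coloneqq\bigotimes_{i=1}^sS_\mu(E_i),\qquad
\theta_\sigma(t)=\phi\cdot\iota(t),\qquad
\phi=\prod_{i=2}^s\frac{y_i}{y_i+y_{i-1}}.
\]

\smallskip
Given a splitting and a subspace $U$, write
\[
U^\circ=\textstyle\bigoplus_i(U\cap E_i),\qquad d=\dim U/U^\circ.
\]

\begin{proposition}\label{propSteps}
In a step of either kind, $\gr_\sigma$ maps $\cF$ to $T_\sigma$, and $\cF'$ is the common kernel of these maps. Moreover, $\theta_\sigma$ maps $T_\sigma$ to $\cF$, we have $\gr_\sigma\theta_\sigma=\mathrm{id}$, and $\gr_\tau\theta_\sigma=0$ for the other flags $\tau$ of the step. Hence
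\[
\cF=\cF'\oplus\bigoplus_\sigma\theta_\sigma(T_\sigma),
\]
and $\theta_\sigma(t)$ is independent of the choices modulo $\cF'$.
\end{proposition}

\begin{proof}
The first sentence follows from Lemma \ref{lemGr}(i) for the first kind, and from Lemma \ref{lemGr}(i) and (ii) for the second.

For the first kind, let $t=f_1\otimes f_2$. By \eqref{eqRestrict},
\begin{equation}\label{eqFirst}
p_U(\iota t)=p_{U\cap E_1}(f_1)+p_{U\cap E_2}(f_2)\le\nu(\dim U-d),
\end{equation}
with strict inequality if $U\cap E_2\neq0$. So all tight subspaces lie in $W_1$. Also $p_U(\iota t)$ is at most $w$ minus the number of $i\in\{1,2\}$ with $E_i\not\subseteq U$. Hence $\iota t\in G_w(E)$, and the assertions follow.

For the second kind, \eqref{eqRestrict} gives $p_U(\iota t)\le\mu\dim U^\circ$, with equality only if $U^\circ$ is a sum of some of the $E_i$. The $i$-th factor of $\phi$ has a pole along $U$ exactly when $y_i+y_{i-1}\in U$ and $y_i\notin U$. The vectors $y_i+y_{i-1}$ with this property are linearly independent modulo $U^\circ$, as one sees from the component of largest index in a relation. So $p_U(\phi)\le d$, and
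\begin{equation}\label{eqSecond}
p_U(\theta_\sigma t)\le\mu\dim U-(\mu-1)d.
\end{equation}
If $U$ is tight, then $d=0$, $U$ is a sum of some of the $E_i$, and $p_U(\phi)=0$. The last condition says that $E_i\subseteq U$ implies $E_{i-1}\subseteq U$. Thus $U$ is one of the $W_j$. The leading term of $\phi$ along $\sigma$ is $1$, and the assertions follow.
\end{proof}

Let $\mu=w/n>1$. For $\nu\in\frac1{n!}\mathbb{Z}$ we have $G_w^{<\nu}(E)=G_w^{\le\nu-1/n!}(E)$. Letting $\nu$ decrease from $w$, we obtain a finite chain of steps
\begin{equation}\label{eqChain}
G_w(E)=G_w^{\le w}(E)\supseteq\dots\supseteq G_w^{\le\mu}(E)=H_\mu(E)\supseteq\dots\supseteq S_\mu(E).
\end{equation}

\subsection{Simple fractions span}\label{subSpanning}

A \emph{move} replaces a factor $\ell$ of a simple fraction by $\ell+c\ell'$, where $c\in\Fq^\times$ and $\ell'$ is another factor, not proportional to $\ell$. The identity
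\begin{equation}\label{eqMove}
\frac1{\ell\,\ell'}-\frac1{(\ell+c\ell')\,\ell'}=\frac c{\ell\,(\ell+c\ell')}
\end{equation}
shows that two fractions related by a move differ by a simple fraction.

Fix a step $\cF\supseteq\cF'$ of \eqref{eqChain}, and let $\cE$ be the span of the simple fractions in $\cF'$. The next three lemmas concern a step $\cF^s\supseteq\cF^{s-1}$ of the second kind. In them, all flags have length $s$, and the $A_i$ are stable simple fractions of slope $\mu$.

\begin{lemma}\label{lemA}
Any two uniserial lifts of $A_1\otimes\dots\otimes A_s$ along $\sigma$ are congruent modulo $\cE$.
\end{lemma}

\begin{proof}
Two such lifts have the same leading terms along all flags of length $s$, so their difference lies in $\cF^{s-1}$. If they are related by a move, the difference is a simple fraction and so lies in $\cE$. It therefore suffices to join them by moves through uniserial lifts.

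Whether a block is split does not depend on the other blocks. So we may assume that the two lifts differ only in block $i$. The factors of the earlier blocks span $W_{i-1}$. The moves that add multiples of these factors to factors of block $i$ are translations of the affine space of lifts of $A_i$, and they generate all its translations. Each changes $\xi_i$ by a fixed \emph{increment}, and the increments span $\Hom(Z_i,E_{i-1})$. We must find a path that avoids $\xi_i=0$.

Suppose that $\dim\Hom(Z_i,E_{i-1})\ge2$. Take any sequence of moves joining the two lifts, and perform those with zero increment first. If the path passes through a split lift $x$, then its two neighbors on the path are $x+m$ and $x+m'$, where $m,m'$ are moves with nonzero increments. If these increments are linearly independent, replace $x$ by $x+m+m'$. Otherwise choose a move $m''$ whose increment is independent of theirs, and use the path
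\[
x+m,\quad x+m+m'',\quad x+m'',\quad x+m''+m',\quad x+m'.
\]

In the remaining case $n_{i-1}=1$ and $\dim Z_i=(\mu-1)n_i=1$. Then $\mu$ is an integer, so $\mu=2$ and $n_i=1$. Fix $y\in W_i\setminus W_{i-1}$ and $y'\in W_{i-1}\setminus W_{i-2}$. After rescaling its factors, a nonsplit block $i$ is an unordered pair $\{y+cy',y+c'y'\}$ modulo $W_{i-2}$, with $c\neq c'$. Any two such pairs are joined by changing one element at a time, and adding elements of $W_{i-2}$ does not affect $\xi_i$.
\end{proof}

Write $\Phi_\sigma(A_1\otimes\dots\otimes A_s)\in\cF^s/\cE$ for the class of a uniserial lift.

\begin{lemma}\label{lemB}
The class of a simple fraction $A\in\cF^s$ is $\sum_\tau\Phi_\tau(\gr_\tau A)$, where $\tau$ runs over the tight flags of length $s$.
\end{lemma}

\begin{proof}
If there is no such flag, then $A\in\cE$. Otherwise $A$ is a lift of stable fractions along a tight flag $\sigma$. We use induction on the number of tight subspaces. If $A$ is uniserial, there is nothing to prove.

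Suppose that block $i$ is split. Exchanging blocks $i-1$ and $i$ gives a second tight flag $\sigma'$. Choose $\ell$ in block $i$ and $\ell'$ in block $i-1$. By \eqref{eqMove},
\[
A=A'+A'',
\]
where $\ell+\ell'$ replaces $\ell$ in $A'$ and replaces $\ell'$ in $A''$. Here $A'$ is a lift of $\gr_\sigma A$, and $A''$ is a lift of $\gr_{\sigma'}A$.

We claim that the tight subspaces of $A'$ are those of $A$, except for the ones containing $\ell$ but not $\ell'$. A subspace that is tight for $A$ and is not an exception has $p_U(A')\ge p_U(A)$, so it is tight for $A'$. Conversely, let $U$ be tight for $A'$.
\begin{itemize}
\item If $\ell+\ell'\notin U$, then $p_U(A)\ge p_U(A')$. Hence $U$ is tight for $A$ and $\ell\notin U$.
\item If $\ell+\ell'\in U$, then $U$ contains the other factors of block $i$. Since block $i$ of $A$ is split, Lemma \ref{lemBlocks}(iii) shows that $\ell$ is a combination of these factors modulo $W_{i-2}$. Hence $\ell'\in U+W_{i-2}$, so $U_{i-1}\neq0$ and $U$ contains block $i-1$. Thus $\ell,\ell'\in U$, and $U$ is tight for $A$.
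\end{itemize}
This proves the claim. The same argument with $\sigma'$ gives the symmetric statement for $A''$.

In particular, both $A'$ and $A''$ have fewer tight subspaces than $A$. A tight flag $\tau$ of length $s$ for $A$ orders the blocks. If the block of $\ell'$ precedes that of $\ell$, then $\tau$ is tight for $A'$ only, and $\gr_\tau A'=\gr_\tau A$. Otherwise the same holds with $A''$. The induction hypothesis completes the proof.
\end{proof}

\begin{lemma}\label{lemC}
The map $\Phi_\sigma$ extends linearly to the span of the tensors $A_1\otimes\dots\otimes A_s$.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi_\sigma$ respects each linear relation $\sum_\alpha c_\alpha B_\alpha=0$ among stable simple fractions in the $i$-th variable, the other variables being fixed. We use induction on $i$, for all flags at once.

Choose a complement $E_i'$ of $W_{i-1}$ in $W_i$, and lift all the $B_\alpha$ to $E_i'$. Lift the other blocks in a way that does not depend on $\alpha$, so that none of them is split. This gives lifts $A^\alpha$ with
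\[
\sum_\alpha c_\alpha A^\alpha=0.
\]
The spans of the blocks do not depend on $\alpha$. By Lemma \ref{lemBlocks}(i), neither do the tight flags $\tau$ of length $s$.

By Lemma \ref{lemBlocks}(ii), in each such $\tau$ the blocks $1,\dots,i-1$ occur in their original order, and so do the blocks $i,\dots,s$. Therefore either $\tau=\sigma$, or block $i$ occupies a position smaller than $i$. In the second case, $\gr_\tau A^\alpha$ has in that position the image of $B_\alpha$ under a fixed linear isomorphism, and its other factors do not depend on $\alpha$. So $\sum_\alpha c_\alpha\Phi_\tau(\gr_\tau A^\alpha)=0$ by induction. Lemma \ref{lemB} now gives $\sum_\alpha c_\alpha\Phi_\sigma(\gr_\sigma A^\alpha)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
We may assume that $w=\mu n$ is an integer. By Lemma \ref{lemG}, the first space of \eqref{eqChain} is spanned by simple fractions. So it suffices to show that if $\cF$ is spanned by simple fractions, then $\cF'=\cE$.

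Consider a step of the first kind. Let $A\in\cF\setminus\cF'$ be a simple fraction, and let $\sigma$ be a flag of the step that is tight for $A$. By \eqref{eqLift}, every lift of $\gr_\sigma A$ lies in $\cF$ and has all its tight subspaces inside $W_1$. Hence any two lifts are congruent modulo $\cF'$. They are joined by moves, because the first block spans $W_1$, so they are congruent modulo $\cE$. Both $A$ and $\theta_\sigma(\gr_\sigma A)$ are such lifts. Therefore the linear operator $\mathrm{id}-\sum_\sigma\theta_\sigma\gr_\sigma$ maps $\cF$ into $\cE$. It is the identity on $\cF'$, so $\cF'=\cE$.

For a step of the second kind, Lemmas \ref{lemB} and \ref{lemC} show that the class of any $f\in\cF$ modulo $\cE$ is $\sum_\sigma\Phi_\sigma(\gr_\sigma f)$. This vanishes for $f\in\cF'$.
\end{proof}

\subsection{Counting stable functions}\label{subCount}

\begin{proposition}\label{propCount}
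Let $\mu=w/n>1$. Summing over all flags $\sigma$ in $E$, we have
\[
\sum_\sigma\frac{\dim S_\sigma}{|\sigma|}=\frac1n\binom{w-1}{n-1}\prod_{i=1}^{n-1}(q^i-1).
\]
\end{proposition}

\begin{proof}
Put $(q)_m=\prod_{i=1}^m(q^i-1)$. The number of flags of type $(n_1,\dots,n_s)$ is $(q)_n/\prod_i(q)_{n_i}$. Let
\[
\mathsf G=1+\sum_{m,u\ge1}\dim G_u(\Fq^m)\frac{X^mY^u}{(q)_m},
\]
and define $\mathsf G^{\le\nu}$, $\mathsf G^{<\nu}$ and $\mathsf H_\nu$ in the same way. Define $\mathsf S_\nu$ likewise, but with constant term $0$. Proposition \ref{propSteps} gives
\[
\mathsf G^{\le\nu}=\mathsf H_\nu\,\mathsf G^{<\nu},\qquad\mathsf H_\nu=(1-\mathsf S_\nu)^{-1}\qquad(\nu>1).
\]
In the first identity, the coefficients with $u\ge\nu m$ agree by definition, and the others are given by the steps of the first kind.

By the second identity, the sum in the proposition is $(q)_n$ times the coefficient of $X^nY^w$ in $\log\mathsf H_\mu=\sum_s\mathsf S_\mu^s/s$. By the first,
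\[
\mathsf G\equiv\mathsf G^{<\mu}\prod_{\nu}\mathsf H_\nu\pmod{X^{n+1},Y^{w+1}},
\]
where $\nu\in\frac1{n!}\mathbb{Z}$ and $\mu\le\nu\le w$. The series $\log\mathsf H_\nu$ involves only monomials $X^mY^u$ with $u=\nu m$, and $\log\mathsf G^{<\mu}$ only those with $u<\mu m$. So we may replace $\log\mathsf H_\mu$ by $\log\mathsf G$.

By Lemma \ref{lemG}, $\mathsf G=\sum_{m\ge0}q^{\binom m2}Z^m/(q)_m$ with $Z=XY/(1-Y)$. This series satisfies $\mathsf G(Z)=(1-Z)\mathsf G(qZ)$, whence
\[
\log\mathsf G=\sum_{m\ge1}\frac{Z^m}{m(q^m-1)}.
\]
The coefficient of $X^nY^w$ is $\binom{w-1}{n-1}/\big(n(q^n-1)\big)$, which gives the result.
\end{proof}

\section{The space spanned by Poincar\'e series}

Fix $w>n$ and a multiplier $\chi$ of weight $w$. Let $\Sigma$ be a set of representatives for the finitely many $\Gamma$-orbits of simplices of $\cB$. For each $\sigma\in\Sigma$, choose a lattice $L$ representing a vertex of $\sigma$, and abbreviate $\gr_\sigma f_L$ to $\gr_\sigma f$. Let $S_\sigma=\bigotimes_iS_\mu(E_i)$ be formed from the corresponding flag in $L/\pi L$. The setwise stabilizer $\Gamma_\sigma$ is finite.

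By Theorem \ref{thmLocal}, $S_\sigma$ has a basis consisting of tensor products of simple fractions. Lift its members by Proposition \ref{propLift}. We obtain a finite set $\mathcal P_\sigma$ of simple fractions over $K$, each concentrated on $\sigma$ and with factors in general position.

\subsection{Completeness}

\begin{theorem}\label{thmSpan}
Assume that $\Gamma$ has no element of order $\operatorname{char}K$. Then $M_w(\Gamma,\chi)$ is spanned by the series $P_A$, where $A$ runs over the simple fractions whose $w$ factors are in general position.
\end{theorem}

We deduce this from a criterion that will be used again in \S\ref{secProducts}.

\begin{proposition}\label{propCriterion}
Assume that every $\Gamma_\sigma$ has order prime to $p$. For each $\sigma\in\Sigma$, let $\mathcal Q_\sigma\subset\cA_w$ be a set of functions concentrated on $\sigma$ whose leading terms along $\sigma$ span $S_\sigma$. Then the series $P_g$, for $g\in\bigcup_\sigma\mathcal Q_\sigma$, span $M_w(\Gamma,\chi)$.
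\end{proposition}

\begin{proof}
Let $M=M_w(\Gamma,\chi)$, and let $M'$ be the span of these series. By cocompactness, every $f\in M$ has finite norm, attained at some vertex.

If $g$ is concentrated on $\sigma$, then $\|P_g\|\le1$, and each reduction of $P_g$ is the finite sum of the reductions of the $\gamma*g$. Hence the support of $P_g$ consists of faces of translates of $\sigma$, and
\begin{equation}\label{eqAverage}
\gr_\sigma P_g=\sum_{\gamma\in\Gamma_\sigma}\gr_\sigma(\gamma*g).
\end{equation}

Let $f\in M$ have norm $1$. Choose $\sigma\in\Sigma$ in its support, of the largest possible dimension. No proper refinement of the flag $\sigma$ has a nonzero leading term, so $\gr_\sigma f\in S_\sigma$ by Proposition \ref{propSupport} and Lemma \ref{lemGr}. Choose an $\cO_C$-linear combination $g$ of elements of $\mathcal Q_\sigma$ with $\gr_\sigma g=\gr_\sigma f$.

Then $\sigma$ is not in the support of $f-g$. As $f$ is invariant, $\sigma$ is not in the support of $f-\gamma*g$ for any $\gamma\in\Gamma_\sigma$. By \eqref{eqAverage}, it is not in the support of
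\[
f-\frac1{\#\Gamma_\sigma}P_g.
\]
This subtraction removes the orbit of $\sigma$ from the support and can add only simplices of smaller dimension. After finitely many subtractions we find $f'\in M'$ with $\|f-f'\|<1$.

It remains to deduce that $M'=M$. For each vertex $[L]\in\Sigma$, the space $H_\mu(L/\pi L)$ is finite-dimensional, so evaluation at finitely many $\kappa$-points is injective on it. Lift these points to $\widetilde\Omega$ and evaluate $\varpi^{-w\ind(L)}f$ there. By Proposition \ref{propSupport}, this embeds $M$ isometrically in some $C^N$ with the maximum norm.

Gaussian elimination, with pivots of maximal absolute value, gives an orthonormal basis of any subspace of $C^N$. Thus a subspace has the same dimension as its reduction in $\kappa^N$. We have shown that $M$ and $M'$ have the same reduction, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSpan}]
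If $\operatorname{char}K=p$, or if $\Gamma$ is torsion-free, apply Proposition \ref{propCriterion} to the sets $\mathcal P_\sigma$.

If $\operatorname{char}K=0$, we use a trace argument as in \cite{BGP}. The group $\Gamma$ is finitely generated, so by Selberg's lemma it has a torsion-free subgroup $\Gamma_0$ of finite index. The map $f\mapsto\sum_{\gamma\in\Gamma/\Gamma_0}\gamma*f$ from $M_w(\Gamma_0,\chi)$ to $M_w(\Gamma,\chi)$ is surjective, since it multiplies $\Gamma$-invariant forms by the index. It sends the Poincar\'e series of $A$ for $\Gamma_0$ to that for $\Gamma$.
\end{proof}

\subsection{An orthonormal basis}

\begin{theorem}\label{thmBasis}
Let $\Gamma$ be torsion-free. The series $P_A$, for $\sigma\in\Sigma$ and $A\in\mathcal P_\sigma$, form a basis of $M_w(\Gamma,\chi)$, and $\|\sum c_AP_A\|=\max|c_A|$. Moreover,
\[
\dim M_w(\Gamma,\chi)=\frac{v(\Gamma)}{n}\binom{w-1}{n-1}\prod_{i=1}^{n-1}(q^i-1).
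\]
\end{theorem}

\begin{proof}
All the $\Gamma_\sigma$ are trivial, so the series span by Proposition \ref{propCriterion}. Suppose that $\max|c_A|=1$. Choose $\sigma$ of maximal dimension such that $|c_A|=1$ for some $A\in\mathcal P_\sigma$. By \eqref{eqAverage} and the sentence before it,
\[
\gr_\sigma\Big(\sum c_AP_A\Big)=\sum_{A\in\mathcal P_\sigma}\overline{c_A}\,\gr_\sigma A\neq0.
\]
So the sum has norm $1$. This proves the first assertion, and shows that the dimension is $\sum_{\sigma\in\Sigma}\dim S_\sigma$.

Now count the $\Gamma$-orbits of pairs consisting of a simplex and one of its vertices. The group acts freely on simplices, and $\dim S_\sigma$ does not depend on the chosen vertex. Hence $\sum_{\sigma\in\Sigma}\dim S_\sigma$ is $v(\Gamma)$ times the sum in Proposition \ref{propCount}.
\end{proof}

\begin{example}
If $\gcd(w,n)=1$, then $S_\sigma=0$ unless $\sigma$ is a vertex. In the lowest weight $w=n+1$, each vertex of $\Gamma\backslash\cB$ contributes $\prod_{i<n}(q^i-1)$ basis elements. They are the averages of fractions
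\[
\frac c{\ell_1\cdots\ell_n(\ell_1+\dots+\ell_n)}.
\]
If $n=2$ and $w=2k$, each vertex contributes $k(q-1)-q$ series and each edge contributes one, as in \cite{Ku94,BGP}.
\end{example}

\section{Products of modular forms}\label{secProducts}

\subsection{Products over the residue field}\label{subLocalProduct}

Put $\Lambda=\Lambda(E)\coloneqq G_n(E)$. By Lemma \ref{lemG}, it is spanned by the simple fractions whose factors form a basis of $E$, so $\Lambda=H_1(E)$. A product of two spaces of functions will mean the span of the products of their elements.

\begin{proposition}\label{propLocalProduct}
Let $\mu\ge2$, and assume that $\mu>2$ if $q=2$. Then $S_{\mu+1}(E)=S_\mu(E)\,\Lambda$.
\end{proposition}

We may assume that $w=\mu n$ is an integer. The proof descends along \eqref{eqChain} and rests on the following lemma.

\begin{lemma}\label{lemExchange}
Under the hypotheses of Proposition \ref{propLocalProduct}, let $\cF\supseteq\cF'$ be a step of \eqref{eqChain}, and let $\sigma$ be one of its flags. For $t\in T_\sigma$ and $B\in\Lambda$,
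\[
\theta_\sigma(t)\,B\equiv\theta_\sigma(t)\,\iota(\gr^1_\sigma B)\pmod{\cF'\Lambda}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemG} to a basis adapted to $\sigma$. It shows that we may take $B$ to be a simple fraction for which $\sigma$ is tight. Then $B$ and $\iota(\gr^1_\sigma B)$ are lifts of the same tensor. One is obtained from the other by successively replacing a factor $y\in W_i\setminus W_{i-1}$ by $y+u$, with $0\neq u\in W_{i-1}$.

Such a replacement changes a fraction $B'\in\Lambda$ into $B'-B'\psi$, where
\[
\psi=\frac u{y+u}.
\]
In particular $B'\psi\in\Lambda$. It suffices to find $g\equiv\theta_\sigma(t)\pmod{\cF'}$ with $g\psi\in\cF'$, for then
\[
\theta_\sigma(t)\,B'\psi=(\theta_\sigma(t)-g)\,B'\psi+(g\psi)\,B'\in\cF'\Lambda.
\]

Choose a new splitting of $\sigma$ with $y\in E_i$ and $u\in E_h$ for some $h<i$. Let $g$ be $\theta_\sigma(t)$ formed with this splitting. In a step of the second kind with $q\ge3$, also choose the vectors $y_a$ so that $y_i+y_{i-1}$ is not proportional to $y+u$; this can be arranged by rescaling $y_i$. By Proposition \ref{propSteps}, $g\equiv\theta_\sigma(t)\pmod{\cF'}$.

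We have $p_U(\psi)\le1$. Equality requires $y+u\in U$ and $y,u\notin U$, and hence $d\ge1$. Also $p_{W_{i-1}}(\psi)=-1$.

Consider a step of the first kind, so that $i=2$. If $d\ge1$, then $p_U(g\psi)<\nu\dim U$ by \eqref{eqFirst}. If $d=0$, then $p_U(g\psi)\le p_U(g)$. So $g\psi$ satisfies the bounds of slope $\nu$, and its tight subspaces are properly contained in $W_1$. If $p_U(\psi)=1$, then $U$ contains neither $E_1$ nor $E_2$, so $p_U(g)\le w-2$. Thus $g\psi\in G_w(E)$, and therefore $g\psi\in\cF'$.

Consider a step of the second kind. If $d\ge1$, then \eqref{eqSecond} gives
\[
p_U(g\psi)\le\mu\dim U-(\mu-1)d+1\le\mu\dim U.
\]
Suppose that equality holds. Then $\mu=2$, so $q\ge3$. Moreover $d=1$, the space $U^\circ$ is a sum of some of the $E_a$, and $p_U(\phi)=p_U(\psi)=1$. Thus $U$ contains $y+u$ and some $y_a+y_{a-1}$, but none of $y,u,y_a,y_{a-1}$. As $d=1$, the two sums are proportional. This forces $a=i$ and contradicts our choice. So the inequality is strict.

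If $d=0$, then $p_U(g\psi)\le p_U(g)$. Hence $g\psi$ is semistable, and its tight subspaces are among the $W_j$ with $j\neq i-1$. Therefore $g\psi\in\cF'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLocalProduct}]
The inclusion $S_\mu(E)\Lambda\subseteq S_{\mu+1}(E)$ is clear.

Edmonds' theorem \cite{Ed} says that a finite family of vectors in $E$ contains $k$ disjoint bases if and only if, for every subspace $U$, at least $k\operatorname{codim}U$ of them lie outside $U$. So the factors of a stable simple fraction of slope $\mu+1$ contain two disjoint bases, and the fraction lies in $G_w(E)\Lambda$. By Theorem \ref{thmLocal},
\[
S_{\mu+1}(E)\subseteq G_w(E)\Lambda.
\]

Let $\cF\supseteq\cF'$ be a step of \eqref{eqChain}, of slope $\nu\ge\mu$, and let $f\in S_{\mu+1}(E)\cap\cF\Lambda$. It suffices to show that $f\in\cF'\Lambda$. By Proposition \ref{propSteps} and Lemma \ref{lemExchange}, we can write
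\[
f=f'+\sum_\sigma f_\sigma,\qquad f'\in\cF'\Lambda,\qquad
f_\sigma=\sum_\alpha\theta_\sigma(t_{\sigma,\alpha})\,\iota(\gr^1_\sigma B_{\sigma,\alpha}).
\]
Put $t'_\sigma=\sum_\alpha t_{\sigma,\alpha}\gr^1_\sigma B_{\sigma,\alpha}$. Then $f_\sigma$ is $\iota(t'_\sigma)$ or $\phi\,\iota(t'_\sigma)$, according to the kind of the step.

Apply $\gr_\sigma^{\nu+1}$. By multiplicativity, it kills $f'$ and the $f_\tau$ with $\tau\neq\sigma$, and it sends $f_\sigma$ to $t'_\sigma$. It also kills $f$, because $p_{W_1}(f)<(\mu+1)\dim W_1$. Hence every $t'_\sigma$ is zero, and $f=f'$.
\end{proof}

\subsection{The canonical ring}

\begin{theorem}\label{thmProduct}
Assume \textnormal{\textbf{(N)}}. Let $k\ge2$ and $w\ge2n$, with $w>2n$ if $q=2$. For all multipliers $\chi$ and $\chi'$ of weights $w$ and $kn$, the multiplication map
\[
M_w(\Gamma,\chi)\otimes M_{kn}(\Gamma,\chi')\longrightarrow M_{w+kn}(\Gamma,\chi\chi')
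\]
is surjective.
\end{theorem}

Condition \textbf{(N)} enters through the next lemma.

\begin{lemma}\label{lemOnto}
Assume \textnormal{\textbf{(N)}}, and let $k\ge2$. For every lattice $L$, each element of $H_k(L/\pi L)$ is the reduction $f_L$ of some $f\in M_{kn}(\Gamma,\chi')$ with $\|f\|\le1$.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex containing $[L]$, and let $A$ be a fraction of weight $kn$ given by Proposition \ref{propLift} for $\tau$. By \textbf{(N)}, the vertex $\gamma^{-1}[L]$ is not in $\tau$ for $\gamma\neq1$. Hence $(P_A)_L=A_L$.

So the reductions of modular forms include a uniserial lift of every tensor product of stable simple fractions, along every flag. By Theorem \ref{thmLocal} and Proposition \ref{propSteps}, these lifts span $\cF^1$ and each quotient $\cF^s/\cF^{s-1}$. They therefore span $H_k(L/\pi L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmProduct}]
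Let $\sigma\in\Sigma$ have the chosen vertex $[L]$. By Proposition \ref{propLocalProduct},
\[
S_{\mu+k}(E_i)=S_\mu(E_i)\,\Lambda(E_i)^k\qquad\text{for all }i.
\]
Hence $\bigotimes_iS_{\mu+k}(E_i)$ is spanned by the products $(\gr_\sigma A)\,t$, with $A\in\mathcal P_\sigma$ of weight $w$ and $t\in\bigotimes_i\Lambda(E_i)^k$.

We have $\iota(t)\in H_k(L/\pi L)$. By Lemma \ref{lemOnto}, there is $f\in M_{kn}(\Gamma,\chi')$ with $\|f\|\le1$ and $\gr_\sigma f=t$. Since $f$ is invariant,
\[
P_{Af}=P_A\cdot f,
\]
where the left side is formed with the multiplier $\chi\chi'$. The function $Af$ is concentrated on $\sigma$, and its leading term is $(\gr_\sigma A)\,t$. Proposition \ref{propCriterion}, applied in weight $w+kn$, shows that the products $P_A\cdot f$ span $M_{w+kn}(\Gamma,\chi\chi')$.
\end{proof}

\begin{corollary}\label{corNoether}
Assume \textnormal{\textbf{(N)}}. Put $k_0=2$ if $q\ge3$, and $k_0=3$ if $q=2$.
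\begin{enumerate}
\item[\textnormal{(i)}] The ring $\bigoplus_{k\ge0}H^0(X_\Gamma,\omega^k)$ is generated in degrees at most $k_0+1$.
\item[\textnormal{(ii)}] For every $k\ge k_0$, the Poincar\'e series of weight $kn$ and multiplier $\det^k$ embed $X_\Gamma$ as a projectively normal variety.
\item[\textnormal{(iii)}] If $\chi$ is a multiplier of weight $1$, then $\bigoplus_{w\ge0}M_w(\Gamma,\chi^w)$ is generated in weights at most $4n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (iii) follow from Theorem \ref{thmProduct} with $k=2$. For $k\ge k_0$, the same theorem shows that $\bigoplus_jH^0(X_\Gamma,\omega^{jk})$ is generated by its part with $j=1$. An ample line bundle with this property is very ample \cite[\S1]{Mum}, and the resulting embedding of the smooth variety $X_\Gamma$ is projectively normal. By Theorem \ref{thmSpan}, this embedding is given by Poincar\'e series.
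\end{proof}

\begin{remark}
The hypotheses of (ii) are needed already for $n=2$, where every finite connected $(q+1)$-regular graph is the quotient of $\cB$ by a Schottky group. For $q=2$, take two vertices joined by three edges. Then \textbf{(N)} holds and $X_\Gamma$ has genus $2$, so $\omega^2$ is not very ample. For $q=3$, take one vertex with two loops. Then $\Gamma$ is torsion-free, \textbf{(N)} fails, and $X_\Gamma$ again has genus $2$. Finally, the hyperelliptic quaternionic curves discussed in \cite{BGP} satisfy \textbf{(N)}, so $k_0$ cannot be lowered to $1$.
\end{remark}

\end{document}
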